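# Selfcoincidences and the framed bordism classes of the symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is the group $Sp(n)$, with its left invariant framing, a framed boundary? A conjecture of Becker and Schultz from 1978 predicts that it is when $n$ is large. We prove that $Sp(n)$ bounds for every $n$ outside an explicit set, which has about $\frac14(\log_2X)^2$ elements below $X$. For example, three zeros in the binary expansion of $n$ suffice. We also show that the odd primary part of the bordism class vanishes for all $n\ge3$. The proof compares two computations of Koschorke's selfcoincidence invariant, and constructs nulbordisms from symplectic subgroups whose rank may grow with $n$. As an application, we deform projections of quaternionic Stiefel manifolds away from themselves.

## I. Introduction

A compact Lie group $G$ of dimension $d$, framed by left translation, defines an element $[G]$ of $\Omega^{fr}_d\cong\pi^S_d$. These elements govern the selfcoincidences of principal bundles. A map is *loose* if it is homotopic to a map with which it has no coincidences. Koschorke [Ko] constructed an obstruction $\omega(p)$ to looseness. If $p:M\to N$ is a principal $G$-bundle over a closed manifold, its image in $\Omega_d^{fr}$ is
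$$\omega'(p)=\chi(N)\cdot[G].$$
So the use of this criterion depends on knowing $[G]$.

The study of these classes goes back to Gershenson [G] and to Atiyah and Smith [AS]. Becker and Schultz [BS] conjectured that $[G]=0$ for all compact connected groups of sufficiently large rank. We consider the symplectic groups. The first three do not bound: $[Sp(1)]$ generates $\pi_3^S$, $[Sp(2)]$ has order $3$, and $[Sp(3)]=\sigma^3+\eta\bar\kappa$ (see [O]).

**Problem.** *For which $n$ is $[Sp(n)]=0$?*

Write $n+1=2^bm$ with $m$ odd. Call $n$ **exceptional** if
$$m=5\qquad\text{or}\qquad m=2^r-1\ \text{ with }\ 1\le r\le b+3 .$$

**Vanishing theorem.**

(i) *For every $n\ge3$, the order of $[Sp(n)]$ is a power of $2$.*

(ii) *If $n$ is not exceptional, then $[Sp(n)]=0$.*

No lower bound on $n$ is assumed in (ii). The first group covered is $Sp(8)$. An exceptional number has at most two zeros in its binary expansion, and counting the pairs $(b,r)$ gives the following.

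**Corollary 1.** *The group $Sp(n)$ bounds whenever the binary expansion of $n$ contains at least three zeros. The number of $n\le X$ with $[Sp(n)]\ne0$ is at most $(\frac14+o(1))(\log_2X)^2$.*

Only $45$ of the first $1000$ positive integers are exceptional. The theorem does not decide the exceptional cases, which include $n=2^b-1$. It therefore falls short of the full conjecture for $Sp(n)$.

Now let $V_{r,n}$ be the Stiefel manifold of orthonormal $n$-frames in $\mathbb H^r$, and let $G_{r,n}$ be the Grassmannian of quaternionic $n$-planes.

**Corollary 2.** *If $n$ is not exceptional, the projection $p:V_{r,n}\to G_{r,n}$ is loose for every $r\ge2n$.*

Indeed, for $r\ge 2n$ the inclusion of a fibre is nulhomotopic, so $\omega(p)$ is determined by $\omega'(p)=\binom rn[Sp(n)]$. For $n\ge2$ we also have $\dim V_{r,n}<2\dim G_{r,n}-2$. In this range $\omega(p)$ is the only obstruction to looseness [Ko, Theorem 2.2].

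Here is the earlier work on the problem. Following Knapp [Kn], Ossa [O] proved that $72[G]=0$ for compact connected $G$ of positive dimension. Minami showed that the $3$-primary part of $[Sp(n)]$ vanishes for $n\ge3$, $n\neq5,7,11$ [M1]. He also showed that $Sp(n)$ bounds when $8$ divides $n$ [M2], building on the disc bundle construction of Astey, Guest and Pastor [AGP].

The vanishing of $[Sp(n)]$ for all $n\ge4$ is asserted in [M3]. However, the proof, in its revised form [M4], rests on the vanishing of a cohomotopy class which is in fact nonzero. We explain this in the appendix, and we do not use that assertion.

Our argument concerns the classes $s_j$ obtained by twisting the framing of $Sp(n)$ with $j$ times the standard representation. In §1 we compute $\omega'(p)$ from two different sections and find
$$s_j=\binom{n-j}{n}\,[Sp(n)].$$
This use of Euler numbers is in the spirit of [BS] and of the appendix to [Ko]. Together with the Adams conjecture, the formula gives part (i) in §2.

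At the prime $2$ we need a value of $j$ for which the coefficient is odd while $s_j$ vanishes. In §3 and §4 we construct nulbordisms for manifolds with free $Sp(k)$-actions. In §5 we apply them to diagonal subgroups $Sp(k)\subset Sp(k)^q\subset Sp(n)$, choosing $k$ and $q$ from the binary digits of $n$.

## §1. Twisted framings and the selfcoincidence invariant

All framings are stable. Let $P$ be a closed framed manifold of positive dimension. If its framing is changed by a map $y:P\to O$, its bordism class becomes the Kronecker product
$$\langle J(y),[P]\rangle. \tag{1.1}$$
Here $[P]$ is the fundamental class in stable homotopy, and $J$ is a homomorphism from $[P,O]$ to the units of the stable cohomotopy ring $\pi^0_S(P)$.

The kernel $I$ of $\pi_S^0(P)\to H^0(P;\mathbb Z)$ is a finite nilpotent ideal. So the units of degree one form a finite group $1+I$, whose $p$-primary part is $1+I_{(p)}$. For $J(y)\in 1+I$, the $p$-primary part of (1.1) depends only on the $p$-primary part of $J(y)$.

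Let a compact Lie group $K$, with adjoint representation $\mathfrak k$, act freely on $P$ from the left, and put $B=P/K$. Every $x\in RO(K)$ gives a virtual bundle $x_B$ over $B$ whose pullback to $P$ is canonically trivial. An **$x$-structure** on $P$ is a stable isomorphism
$$TB\oplus\mathfrak k_B\cong x_B .$$
Equivalently, it is a stable $K$-equivariant isomorphism of $TP$ with $P\times x$. Trivial summands of $x$ play no role. Forgetting the action turns an $x$-structure into a framing of $P$.

From now on $G=Sp(n)$, acting on itself by left translation. Let $x=x^+-x^-\in RO(G)$. The isomorphisms
$$T_gG\oplus x^-\oplus x^+_0\longrightarrow\mathfrak g_0\oplus x^-_0\oplus x^+,\qquad (gA,v,w)\longmapsto(A,g^{-1}v,gw) \tag{1.2}$$
define an $x$-structure on $G$; the subscript $0$ indicates the trivial action. Write $[G;x]$ for its framed bordism class.

The underlying framing is the left invariant one, changed by $\beta(x)\in[G,O]$. Here $\beta$ is the additive map which regards a representation as a map from $G$ to $O$. In particular, $[G;0]=[G]$.

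Inversion in $G$ reverses the sign of $\beta(x)$, and its derivative in the left invariant framing is $-\operatorname{Ad}(g)$. Since $\dim G=n(2n+1)$, we get
$$[G;\mathfrak g-x]=(-1)^n[G;x]. \tag{1.3}$$

Let $\rho$ be the real representation $\mathbb H^n$ of $G$, and put $s_j=[G;j\rho]$ for $j\in\mathbb Z$. Binomial coefficients are understood as polynomials in the upper entry. Throughout, $\operatorname{Hom}$ denotes the real vector space of $\mathbb H$-linear maps.

**Proposition 1.4.** *For every integer $j$,*
$$s_j=\binom{n-j}{n}[G]=(-1)^n\binom{j-1}{n}[G].$$

*Proof.* Let $l\ge1$ and consider $p:V_{n+l,n}\to G_{n+l,n}$. Regard a frame as a linear isometry $v:\mathbb H^n\to\mathbb H^{n+l}$. Let $E$ be the bundle with fibres $E_v=\operatorname{Hom}(\mathbb H^n,(\operatorname{im}v)^\perp)$. Then $E\cong p^*TG_{n+l,n}$, and
$$\mathfrak g\oplus E\cong TV_{n+l,n},\qquad (A,D)\longmapsto vA+D .$$
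This isomorphism frames the zero manifold of every transverse section of $E$. The resulting class is $\omega'(p)$, whichever section is used. The pullback of a generic vector field on the Grassmannian gives
$$\omega'(p)=\chi(G_{n+l,n})[G]=\binom{n+l}{n}[G],$$
as in [Ko, (3.2)].

For a second section, let $v_0$ be the standard frame and put $\varphi(v)=(1-vv^*)v_0$. Its zero set is the single fibre $\{v_0g: g\in G\}$. Along this fibre, $E$ is the constant bundle $\operatorname{Hom}(\mathbb H^n,\mathbb H^l)$. The derivative of $\varphi$ at $v_0g$ in the direction $D\in E$ is $-Dg^{-1}$. Hence $\varphi$ is transverse, and the induced framing is
$$T_gG\oplus E\longrightarrow\mathfrak g\oplus E,\qquad (gA,D)\longmapsto(A,-Dg).$$
The constant sign can be removed by a homotopy, because $E$ has even rank. What remains is (1.2) for $x=-l\rho$. This proves the formula for $j=-l$.

By (1.1), the sequence $s_j$ is periodic in $j$. So is the sequence $\binom{n-j}{n}[G]$, since $[G]$ has finite order. The two sequences agree for negative $j$, and therefore for all $j$. ∎

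## §2. The odd primes

We use the following case of the Adams conjecture [Q]: if $X$ is a finite complex and $y\in\widetilde{KO}(X)$, then the stable spherical fibration of $\psi^2y-y$ has order a power of $2$.

*Proof of part (i) of the theorem.* Let $U=\mathbb C^{2n}$ be the standard complex representation of $G$. The complexifications of $\rho$ and $\mathfrak g$ are $2U$ and $\operatorname{Sym}^2U=\frac12(U^2+\psi^2U)$. Hence
$$8\mathfrak g=\rho^2+2\psi^2\rho\quad\text{in }RO(G).$$
The map $\beta$ is induced by $\Sigma G\to BG$, so it commutes with $\psi^2$ when we identify $[G,O]$ with $\widetilde{KO}(\Sigma G)$ on based maps. Also $\beta(\rho^2)=2\dim\rho\cdot\beta(\rho)$. Thus
$$8\beta(\mathfrak g)=8n\,\beta(\rho)+2\psi^2\beta(\rho). \tag{2.1}$$

Fix an odd prime $p$, and take $p$-primary parts for the rest of the proof. Let $u=J\beta(\rho)$ have order $p^N$, and choose an integer $c$ with $4c\equiv1 \pmod{p^N}$. By (2.1) and the Adams conjecture, $J\beta(\mathfrak g)=u^{n+c}$. Now (1.3) and Proposition 1.4 give
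$$s_j=(-1)^ns_{n+c-j}=(-1)^n\binom{j-c}{n}[G]=s_{j+1-c}.$$
Apply this four times. Since $4(1-c)\equiv3\pmod{p^N}$, we obtain $s_j=s_{j+3}$. Therefore
$$[G]=s_0=s_3=\binom{n-3}{n}[G],$$
and the right hand side is zero for $n\ge3$. ∎

## §3. Nulbordisms from free symplectic actions

Let $K=Sp(k)$. Let $\lambda=\mathbb H^k$ be its standard quaternionic representation, with underlying real representation $\lambda_{\mathbb R}$. We have
$$\operatorname{Hom}(\lambda,\lambda)=\mathfrak h\oplus\mathfrak k,$$
where $\mathfrak h$ consists of the Hermitian matrices. For an integer $t\ge0$ put
$$C=\operatorname{Hom}(\lambda,\lambda)\otimes\lambda_{\mathbb R},\qquad M=k+4k^2t,\qquad x_t=\operatorname{Hom}(\lambda,\lambda)+tC-M\lambda_{\mathbb R}. \tag{3.1}$$
The representation $tC$ defines an orientable bundle over $G_{M,k}$ of rank $16k^3t=\dim G_{M,k}$. Let $e(k,t)$ be its Euler number, which is defined up to sign. For $t=0$ the Grassmannian is a point and $e(k,0)=1$.

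**Proposition 3.2.** *If a closed free $K$-manifold $P$ has an $x_t$-structure, then $e(k,t)$ annihilates its framed bordism class.*

For $k=1$ and $t=0$, the nulbordism is the disc bundle considered in [AGP]. The general proof moves the level of the equation defining a Stiefel manifold, as in wall crossing arguments for moment maps.

*Proof.* Let $W=\operatorname{Hom}(\mathbb H^M,\lambda)\cong M\lambda_{\mathbb R}$. The identity matrix is a regular value of the equivariant map
$$\mu:W\to\mathfrak h,\qquad\mu(a)=aa^* .$$
Its inverse image $S$ is a Stiefel manifold, with free $K$-action and quotient $G_{M,k}$.

A transverse section of the bundle $tC$ over $G_{M,k}$ is an equivariant map $S\to tC$. Extend it to a smooth equivariant map $\sigma:W\to tC$. The set $Z=S\cap\sigma^{-1}(0)$ consists of finitely many free orbits. Their number, counted with the local indices of the section, is $e(k,t)$.

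Consider the manifold $Y=(P\times W)/K$ and the bundle $\zeta=(\mathfrak h\oplus tC)_Y$. Since $x_t+W=\mathfrak h+tC+\mathfrak k$, the $x_t$-structure gives a stable isomorphism $TY\cong\zeta$. So the zero manifold of every transverse section of $\zeta$ is framed. Define sections
$$\varphi_u[y,a]=(aa^*-u\cdot1,\ \sigma(a)),\qquad -1\le u\le1 .$$
Their zero set in $Y\times[-1,1]$ is compact. The section $\varphi_{-1}$ has no zeros, while $\varphi_1$ is transverse with zero manifold $(P\times Z)/K$. After a compactly supported perturbation, fixed at both ends, the zero set is a framed nulbordism of $(P\times Z)/K$.

It remains to identify the framing. Each orbit $Kz\subset Z$ contributes a copy of $P$, namely the image of $P\times\{z\}$. Choose a right inverse $c:\mathfrak h\oplus tC\to W$ of the derivative of $(\mu,\sigma)$ at $z$. The framing of this copy is obtained by composing the $x_t$-structure with
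$$T_yP\oplus(\mathfrak h\oplus tC)\oplus\mathfrak k\longrightarrow T_yP\oplus W,\qquad (v,\nu,A)\longmapsto(v+Ay,\ c(\nu)+Az).$$
The term $Ay$ can be scaled to zero through isomorphisms. What remains is the identity of $TP$ together with a constant isomorphism $\mathfrak h\oplus tC\oplus\mathfrak k\cong W$. With orientations of the representations fixed, its sign is the local index at $Kz$. Thus $(P\times Z)/K$ represents $\pm e(k,t)$ times the class of $P$. ∎

In our application an $x_t$-structure will exist only up to odd torsion. The next lemma deals with this.

Let $z$ be a virtual real representation of $K$ of dimension zero. The bundle $z_B$, together with its canonical trivialization over $P$, defines a relative class
$$\kappa(z)\in KO(B,P).$$
Here $KO(B,P)$ is the reduced $KO$-group of the mapping cone of $P\to B$. The same construction for quaternionic representations takes values in $KSp(B,P)$.

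**Lemma 3.3.** *Let $P$ have an $x$-structure, and suppose that $\kappa(z)$ has odd order. Then there is a closed free $K$-manifold with an $(x+z)$-structure whose framed bordism class, localized at $2$, is an odd multiple of the class of $P$.*

*Proof.* Let $q\kappa(z)=0$ with $q$ odd, and let $F$ be the homotopy fibre of multiplication by $q$ on $BO$. Then $F$ is simply connected, and its homotopy groups are finite of odd order. The class $\kappa(z)$ lifts to $F$. So we have a map $B\to F$ lifting $z_B$, together with a nulhomotopy over $P$ which induces the canonical trivialization.

Let $\widetilde B\to B$ be the pullback of the path fibration of $F$. Its fibre $\Omega F$ is $\mathbb Z_{(2)}$-acyclic. Hence it induces a $2$-local equivalence of Thom spectra, and the map of normal bordism groups
$$\Omega_*(\widetilde B;-TB)\longrightarrow\Omega_*(B;-TB)$$
is an isomorphism after localization at $2$. An odd multiple of $[B,\mathrm{id}]$ is therefore represented by a map $f:B'\to B$ which lifts to $\widetilde B$, together with a stable isomorphism $TB'\cong f^*TB$.

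The manifold $P'=f^*P$ inherits an $x$-structure. Pulling $P$ back to the normal bordism shows that the framed class of $P'$ is the same odd multiple of the class of $P$.

The lift to $\widetilde B$ trivializes $z_{B'}$ and so gives $P'$ an $(x+z)$-structure. Over $P'$, this trivialization and the canonical one both come from nulhomotopies in $F$. So the two framings of $P'$ differ by a map $P'\to\Omega F\to O$. The group $[P',\Omega F]$ has odd order. By (1.1), the two framings have the same class at the prime $2$. ∎

## §4. An Euler number

**Proposition 4.1.** *If $k$ is a power of $2$, then $e(k,t)$ is odd for every $t\ge0$.*

*Proof.* We work modulo $2$. Let $\pm z_1,\dots,\pm z_k$ be the weights of $\lambda$, and put $y_i=z_i^2$. Then $H^*(BK;\mathbb Z_2)$ is the ring of symmetric polynomials in the $y_i$.

The cohomology ring of $G_{k+m,k}$ is that of the complex Grassmannian with all degrees doubled. So a symmetric polynomial $F$ of degree $km$ evaluates on the fundamental class to the coefficient in $F$ of the Schur polynomial of the partition $(m,\dots,m)$. Multiplying by the Vandermonde determinant expresses this coefficient as
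$$\langle F\rangle_k=\sum_{w\in\Sigma_k}\Big(\text{coefficient of }\prod_{i=1}^k y_i^{\,m-i+w(i)}\text{ in }F\Big). \tag{4.2}$$

We first prove a halving rule. Let $k$ and $m$ be even, and let $F=f^2$ with $f$ symmetric. Write $f_{\alpha,\gamma}$ for the coefficient in $f$ of
$$\prod_{i\le k/2}y_{2i-1}^{\alpha_i}\,y_{2i}^{\gamma_i}.$$
Only even exponents occur in $f^2$, so only permutations $w$ which preserve parity contribute to (4.2). Such a $w$ is a pair $(w_1,w_2)$ of permutations of $\{1,\dots,k/2\}$. Its contribution is $f_{\alpha(w_1),\alpha(w_2)}$, where $\alpha(w)_i=m/2-i+w(i)$. By the symmetry of $f$, the terms with $w_1\ne w_2$ cancel in pairs. Thus
$$\langle f^2\rangle_k=\langle g\rangle_{k/2},\qquad\text{where }\ g=\sum_\alpha f_{\alpha,\alpha}\,y^\alpha . \tag{4.3}$$
Moreover,
$$g^2=f(y_1,y_1,y_2,y_2,\dots,y_{k/2},y_{k/2}). \tag{4.4}$$
Indeed, on the right hand side the terms with $\alpha\ne\gamma$ cancel under the interchanges $\alpha_i\leftrightarrow\gamma_i$.

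Now $C$ is the real representation underlying $(\mathbb C^{2k})^{\otimes3}$, whose weights are $\pm z_a\pm z_b\pm z_c$. Its Euler class modulo $2$ is therefore $D_k^4$, where
$$D_k=\prod_{a,b,c=1}^k(y_a+y_b+y_c).$$
The substitution in (4.4) turns $D_k$ into $D_{k/2}^8$. So for every even $u$, formulas (4.3) and (4.4) with $f=D_k^{u/2}$ give
$$\langle D_k^u\rangle_k=\langle D_{k/2}^{2u}\rangle_{k/2}.$$
Iterating, we find that $e(k,t)\equiv\langle D_k^{4t}\rangle_k=\langle D_1^{4kt}\rangle_1$. This equals $1$, because $D_1=y_1$. ∎

## §5. The prime 2

**Theorem 5.1.** *Let $k$ be a power of $2$, and let $q$ be a positive odd integer with $kq\le n$. If $j>0$ and*
$$jq\equiv k\pmod{8k^2},$$
*then $s_j$ has odd order.*

*Proof.* Write $jq=k+8k^2t$ with $t\ge0$. Embed $K=Sp(k)$ in $G$ by the representation $q\lambda\oplus\mathbb H^{n-kq}$. Let $K$ act on $G$ by left translation, with quotient $B$.

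Put $\bar\lambda=\lambda-\mathbb H^k$, where $\mathbb H^k$ now has the trivial action. The $j\rho$-structure (1.2) restricts to a $jq\bar\lambda_{\mathbb R}$-structure for $K$, with framed class $s_j$. Since $q\lambda\oplus\mathbb H^{n-kq}$ extends to a representation of $G$, its associated bundle over $B$ is trivial. Hence
$$q\,\bar\lambda_B=0\quad\text{in }KSp(B). \tag{5.2}$$

We compare $jq\bar\lambda_{\mathbb R}$ with $x_t$. Let
$$y=\operatorname{Hom}(\lambda,\lambda)-4k^2=\operatorname{Hom}(\bar\lambda,\bar\lambda)+2k\bar\lambda_{\mathbb R}.$$
By (3.1),
$$x_t=(1+4kt)\,y-k\bar\lambda_{\mathbb R}+t\,\bar\lambda_{\mathbb R}\,y=jq\,\bar\lambda_{\mathbb R}+z,$$
where
$$z=\operatorname{Hom}(\bar\lambda,a),\qquad a=(1+4kt)\bar\lambda+t\,(y\otimes\mathbb H).$$
The virtual quaternionic representation $a$ has dimension zero. So $\kappa(z)$ is the product of $\bar\lambda_B$ and $\kappa(a)$ under the bilinear pairing
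$$\operatorname{Hom}:KSp(B)\times KSp(B,G)\longrightarrow KO(B,G).$$
By (5.2), $q\kappa(z)=0$.

Lemma 3.3 now shows that, at the prime $2$, an odd multiple of $s_j$ is represented by a manifold with an $x_t$-structure. By Propositions 3.2 and 4.1, the class of that manifold has odd order. ∎

It remains to choose the parameters.

**Lemma 5.3.** *If $n$ is not exceptional, there are $k,q,j$ as in Theorem 5.1 such that $\binom{j-1}{n}$ is odd.*

*Proof.* Let $2^{R-1}\le n<2^R$, and let $Z\subset\{0,\dots,R-2\}$ be the set of positions of the zeros in the binary expansion of $n$. Thus
$$n=2^R-1-T,\qquad T=\sum_{i\in Z}2^i<2^{R-1}.$$
The set $Z$ is nonempty, since $2^R-1$ is exceptional.

*Case 1: $Z=\{b\}$.* Then $n+1=2^b(2^r-1)$ with $r=R-b$, and $r\ge b+4$ because $n$ is not exceptional. Take
$$k=2^b,\qquad q=8k-1,\qquad j=n+1 .$$
Since $q<2^r-1$, we have $kq\le n$. Both $q$ and $2^r-1$ are congruent to $-1$ modulo $8k$, so $jq\equiv k\pmod{8k^2}$. Finally, $\binom{j-1}{n}=1$.

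*Case 2: $Z$ has at least two elements.* Given $a>i$ in $Z$, put
$$k=2^i,\qquad d=a-i,\qquad e=R-i,\qquad u=1+2^d .$$
Note that $e\ge d+2$. Let $v$ be the inverse of $u$ modulo $2^e$, with $0<v<2^e$, and let $q=2^e-v$. Choose $j'>0$ with $j'q\equiv1$ modulo both $2^e$ and $8k$, and put $j=kj'$.

Then $jq\equiv k\pmod{8k^2}$. Also $j'\equiv-u\pmod{2^e}$, so
$$j-1\equiv2^R-1-2^a-2^i\pmod{2^R}.$$
Every binary digit $1$ of $n$ is therefore a digit $1$ of $j-1$. By Lucas' theorem, $\binom{j-1}{n}$ is odd. Since $kq=2^R-kv$, the remaining requirement $kq\le n$ is
$$kv>T. \tag{5.4}$$

First let $a$ and $i$ be the two largest elements of $Z$. Then $T<k(u+1)$, so (5.4) holds if $v>u$. As $v\equiv1\pmod{2^d}$ and $v\ne1$, we have $v\ge u$. Equality means that $2^e$ divides
$$u^2-1=2^{d+1}(1+2^{d-1}).$$
Since $e\ge d+2$, this forces $d=1$ and $e=3$.

So we are done unless the two largest elements of $Z$ are $R-2$ and $R-3$. If these were its only elements, then $n+1=5\cdot2^{R-3}$ and $n$ would be exceptional. Hence we can instead take $a=R-2$ and some $i\le R-4$ in $Z$. Now $d\ge2$ and $e=d+2$, so $v=1+3\cdot2^d$. Thus $kv>3\cdot2^{R-2}>T$, which is (5.4). ∎

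*Proof of part (ii) of the theorem.* Choose $j$ by Lemma 5.3. By Proposition 1.4, $s_j$ is an odd multiple of $[Sp(n)]$. By Theorem 5.1 it has odd order, so $[Sp(n)]$ has odd order too. The numbers $1$ and $2$ are exceptional, so part (i) applies and gives $[Sp(n)]=0$. ∎

**Remark 5.5.** For $n=2^b-1$, the coefficient $\binom{j-1}{n}$ is odd only when $2^b$ divides $j$. In Theorem 5.1, the largest power of $2$ dividing $j$ is $k\le n$. So for these groups Theorem 5.1 annihilates only even multiples of $[Sp(n)]$ at the prime $2$. The family begins with $Sp(1)$ and $Sp(3)$, which do not bound.

## Appendix

We explain why the argument of [M4], which is presented there as an improved proof of the theorem of [M3], does not establish the vanishing of $[Sp(n)]$.

Let $S\subset G$ be a circle subgroup, and let $\xi$ be the complex line bundle over $G/S$ whose circle bundle is $G$. Ossa's formula [O] expresses $[G]$, up to sign, as the value on $[G/S]$ of a class
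$$\tau(\xi)\in\pi_S^{-1}(G/S).$$
This class is the image under the complex $J$-homomorphism of the product of $\xi$ with the Bott element. In [M4] a circle $S$ is chosen for each group, and linear relations among the classes $\tau(\xi^i)$ are used to conclude that $\tau(\xi)$ vanishes at the primes $2$ and $3$.

**Proposition.** *If $G$ is simply connected, then $\tau(\xi)$ is nonzero both at $2$ and at $3$, for every choice of $S$.*

*Proof.* The boundary map $\pi_2(G/S)\to\pi_1(S)$ is onto. So some map $f:S^2\to G/S$ pulls $\xi$ back to the Hopf bundle $H$. The component of $f^*\tau(\xi)$ in the reduced group $\widetilde\pi_S^{-1}(S^2)=\pi_3^S$ is $\tau(H-1)$. This is the image of a generator of $\pi_3(U)$ under the complex $J$-homomorphism, and it generates $\pi_3^S\cong\mathbb Z_{24}$. ∎
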